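\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{natbib}

\newcommand{\inte}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Interior of Sets of Simultaneous Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of signs can be read as an expansion in two real bases at
once. The resulting pairs of values form a self-affine set that is
symmetric about the origin. Hare and Sidorov asked whether the origin
is an interior point of this set whenever some point is.

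We show that the answer is negative. For an open set of pairs of bases
the set has non-empty interior and does not even contain the origin.
The same holds for any larger number of bases. The main step is a
sufficient condition for interior points that remains valid above the
golden ratio: one base is close to a Garsia number and the other is
close to $1$.

\bigskip
\noindent AMS 2020 Subject Classification: Primary 28A80, Secondary 11A63.

\bigskip
\noindent Keywords: self-affine set, simultaneous expansion, Garsia
number, lattice tiling, convexification.
\end{abstract}

\section{Introduction}\label{sec:intro}

When $1<\beta\le 2$, the sums $\sum_{k\ge1}\pm\beta^{-k}$ fill an
interval. Much less is understood when the same signs must serve two
bases $\beta_1$ and $\beta_2$. The attainable pairs then form a planar
self-affine set $A(\beta_1,\beta_2)$, and the bases for which it has
interior points have not been determined.

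The natural place to look for an interior point is the origin, which is
the centre of symmetry. \citet{HS17} studied the set of bases for which
the origin is interior. Among their open questions they asked whether
this set accounts for all cases:
\begin{quote}
If $A(\beta_1,\beta_2)$ has non-empty interior, must $(0,0)$ be an
interior point?
\end{quote}

We answer this question negatively. Let $\beta_*=1.769\ldots$ be the
real root of $x^3-2x-2$. We prove that for every $\beta_2>1$ close
enough to $1$ the set $A(\beta_*,\beta_2)$ has non-empty interior and
misses the origin. Both properties survive small changes of the two
bases, and there are such examples in every dimension $d\ge2$.

Excluding the origin is easy, because $0$ has only two expansions in
base $\beta_*$. The work lies in finding interior points in spite of
this scarcity. We need an interval in which \emph{every} number has
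enough expansions to realize a whole interval of values in the second
base.

We call a base \emph{steerable} if there is an interval to which one
can always return, both along a block of digits with positive sum and
along a block with negative sum. A base close to $1$ responds only to
long-run averages of the digits. Alternating the two kinds of blocks
therefore convexifies the problem: the digits imitate any small
real-valued input, and linear algebra does the rest.

We then show that every Garsia number, $\beta_*$ among them, is
steerable. The expansions of a number in such a base correspond to a
hyperplane section of a lattice tile. If the section meets the interior
of the tile, its images become equidistributed on the torus at an
exponential rate. This forces the digit sums to fluctuate in both
directions.

\subsection{Existing literature}\label{sec:literature}

Simultaneous expansions were introduced by \citet{Gun08}.
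\citet{DJK14} prove that the origin is an interior point when the two
bases are distinct and smaller than $1.05$, and \citet{HS17} raise this
bound to $1.202$. \citet{HS16} treat the other planar linear maps.
\citet{HS15} give a topological argument that yields interior points,
without locating them, for $d$ distinct bases whose product is at most
$2^{1/d}$.

The closest work is \citet{Bak20}. He shows that if $\beta_1$ is
smaller than the golden ratio and $\beta_2$ is close to $1$, then the
origin is an interior point. The idea of governing the second
coordinate through digit frequencies in the first base is his, and
Theorem~\ref{th:interior} is a localized, $d$-dimensional form of it.
To our knowledge, all earlier sufficient conditions for
$A(\beta_1,\beta_2)$ to have interior points require both bases to lie
below the golden ratio. The new ingredient here is
Theorem~\ref{th:garsia}, which has no such restriction.

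Replacing a convex combination by a deterministic alternation over
time, under a discount factor close to $1$, is a familiar device in
repeated games \citep{Sor86, FM91}.

Garsia numbers appear in \citet{Gar62}, who proves that their Bernoulli
convolutions are absolutely continuous. The tiles that we use come from
\citet{Ban91} and \citet{LW97}. Numbers with exactly two expansions are
studied by \citet{Sid09}, and the computation in
Section~\ref{sec:example} is of that type.

Section~\ref{sec:example} describes the expansions of $0$ in base
$\beta_*$. Section~\ref{sec:model} sets up the general notation, and
Section~\ref{sec:steer} defines steerable bases. The two results on
interior points are proved in Section~\ref{sec:interior} and applied to
the question of Hare and Sidorov in Section~\ref{sec:origin}. Some
remarks are collected at the end.

\section{A motivating example: A base in which zero has two
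expansions}\label{sec:example}

An \emph{expansion} of $x$ in base $\beta>1$ is a sequence
$a\in\{-1,1\}^{\mathbb N}$ with $x=\sum_{k\ge1}a_k\beta^{-k}$. Its
remainders, defined by $x_0=x$ and $x_n=\beta x_{n-1}-a_n$, satisfy
$|x_n|\le h$, where $h=1/(\beta-1)$. Hence, if
$|x_{n-1}|>(h-1)/\beta$, the digit $a_n$ must be the sign of $x_{n-1}$.

The polynomial $x^3-2x-2$ has discriminant $-76$, so it has a single
real root $\beta_*$, and $1.76<\beta_*<1.77$. In this base
$(h-1)/\beta_*<0.19$. Put $t=1/(\beta_*+1)>0.36$. Then
\[
\beta_*^2-\beta_*-1=t \qquad\text{and}\qquad \beta_*t-1=-t,
\]
the first identity holding because
$(\beta_*^2-\beta_*-1)(\beta_*+1)=\beta_*^3-2\beta_*-1=1$.

Consider an expansion of $0$ with $a_1=-1$. Every later digit is
forced, since the successive remainders are
\[
1,\quad \beta_*-1,\quad t,\quad -t,\quad t,\quad -t,\quad\dots
\]
By symmetry, $0$ has exactly two expansions in base $\beta_*$, namely
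\[
a^*=(-1,1,1,1,-1,1,-1,1,-1,\dots)\qquad\text{and}\qquad -a^*.
\]
The value of $a^*$ in an arbitrary base $\gamma>1$ is
\begin{equation}\label{eq:value}
\sum_{k\ge1}a^*_k\gamma^{-k}
=-\frac1\gamma+\frac1{\gamma^2}+\frac1{\gamma^3}
+\frac{1}{\gamma^3(\gamma+1)}
=-\frac{\gamma^3-2\gamma-2}{\gamma^3(\gamma+1)}.
\end{equation}
This vanishes only for $\gamma=\beta_*$. Thus no sequence is an
expansion of $0$ both in base $\beta_*$ and in another base.

\section{Simultaneous expansions}\label{sec:model}

\subsection{Words and remainders}

For $b=(\beta_1,\dots,\beta_d)\in(1,\infty)^d$ let
\[
A(b)=\Big\{\Big(\sum_{k\ge1}a_k\beta_1^{-k},\dots,
\sum_{k\ge1}a_k\beta_d^{-k}\Big):\ a\in\{-1,1\}^{\mathbb N}\Big\}.
\]
This set is compact. It depends continuously on $b$ in the Hausdorff
metric, since the series are continuous in $b$ uniformly in $a$.

A \emph{word} is a finite sequence $w=(w_1,\dots,w_n)$ of signs. Its
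length is $|w|=n$ and its sum is $s(w)=w_1+\dots+w_n$. The remainder of
$x$ after $w$, in base $\beta$, is
\begin{equation}\label{eq:remainder}
R^\beta_w(x)=\beta^n\Big(x-\sum_{k=1}^n w_k\beta^{-k}\Big).
\end{equation}
For a concatenation we have $R^\beta_{ww'}=R^\beta_{w'}\circ
R^\beta_w$. For $q\in\R^d$ write
$R^b_w(q)=(R^{\beta_1}_w(q_1),\dots,R^{\beta_d}_w(q_d))$.

\subsection{Sets that reproduce themselves}

Interior points will come from the following standard covering
argument.

\begin{lemma}\label{lm:cover}
Let $Q\subset\R^d$ be compact. Suppose that for every $q\in Q$ there is
a non-empty word $w$ with $R^b_w(q)\in\inte Q$. Then
$Q\subseteq A(b')$ for all $b'$ in a neighbourhood of $b$.
\end{lemma}

\begin{proof}
For each $w$ the condition $R^{b'}_w(q)\in\inte Q$ is open in $(q,b')$.
By compactness of $Q$, the hypothesis therefore holds for all $b'$ near
$b$. Fix such a $b'$ and $q\in Q$. Applying the hypothesis repeatedly
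gives an infinite sequence of signs along which the remainders of $q$
lie in $Q$ infinitely often. Since $Q$ is bounded,
\eqref{eq:remainder} shows that this sequence represents $q$.
\end{proof}

\section{Steerable bases}\label{sec:steer}

\begin{definition}[Steerable base]
Let $X$ be a compact interval of positive length. The base $\beta>1$ is
\emph{steerable on $X$} if for every $x\in X$ there are words $w^+$ and
$w^-$ such that
\[
s(w^+)>0>s(w^-)\qquad\text{and}\qquad
R^\beta_{w^+}(x),\ R^\beta_{w^-}(x)\in\inte X.
\]
\end{definition}

A word that serves $x$ also serves all nearby points. By compactness
the words can therefore be chosen with length at most some integer
$\ell$ that does not depend on $x$. We call $\ell$ a \emph{steering
length}.

The next lemma says that the digits can follow any small real sequence
with bounded cumulative error.

\begin{lemma}\label{lm:track}
Let $\beta$ be steerable on $X$ with steering length $\ell$. Let
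$x\in X$ and $u_1,u_2,\ldots\in[-1/\ell,1/\ell]$. There are signs
$a_1,a_2,\dots$ and times $0=n_0<n_1<\cdots$, with
$n_{i+1}-n_i\le\ell$, such that
\begin{enumerate}[{\rm (i)}]
\item $R^\beta_{(a_1,\dots,a_{n_i})}(x)\in\inte X$ for every $i\ge1$;
\item $\big|\sum_{k=1}^n(a_k-u_k)\big|\le4\ell$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_n=\sum_{k=1}^n(a_k-u_k)$. At time $n_i$ the remainder lies in
$X$. Append its word $w^+$ if $D_{n_i}\le0$, and its word $w^-$
otherwise. This gives (i).

Over one word the sum of the $u_k$ lies in $[-1,1]$, while the sum of
the digits is a non-zero integer. Hence $D_{n_{i+1}}-D_{n_i}$ lies in
$[0,2\ell]$ in the first case and in $[-2\ell,0]$ in the second. By
induction $|D_{n_i}|\le2\ell$. Each digit changes $D_n$ by at most $2$,
so (ii) follows.
\end{proof}

\section{Non-emptiness of the interior}\label{sec:interior}

\subsection{One steerable base and several bases close to 1}

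\begin{theorem}\label{th:interior}
Let $\beta$ be steerable on $X$, let $d\ge2$, and let $c_2,\dots,c_d$
be distinct positive numbers. There are $r>0$ and $\varepsilon_0>0$
such that, for every $\varepsilon\in(0,\varepsilon_0)$,
\[
X\times[-r/\varepsilon,r/\varepsilon]^{d-1}\subseteq A(b')
\]
for all $b'$ in a neighbourhood of
$(\beta,e^{\varepsilon c_2},\dots,e^{\varepsilon c_d})$.
\end{theorem}

When $d=2$ the theorem covers every second base that is close enough to
$1$. In the proof we first reach the target with real digits, and then
replace these by signs.

\begin{proof}
Let $\ell$ be a steering length. The functions $e^{-c_jt}$ are linearly
independent on $[0,1]$, so their span contains functions
$g_2,\dots,g_d$ with $\int_0^1g_i(t)e^{-c_jt}\,dt=\delta_{ij}$. For
$Y=(Y_2,\dots,Y_d)$ put $u_Y=\sum_iY_ig_i$. Choose $r>0$ so that
$|u_Y|\le1/\ell$ on $[0,1]$ whenever $Y\in[-r,r]^{d-1}$.

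Let $0<\varepsilon<1$, $\beta_j=e^{\varepsilon c_j}$,
$N=\lfloor1/\varepsilon\rfloor$, and
$Q=X\times[-r/\varepsilon,r/\varepsilon]^{d-1}$. Fix $(x,y)\in Q$ and
put $Y=\varepsilon y$. Define $u_k=u_Y(\varepsilon k)$ for $k\le N$ and
$u_k=0$ for $k>N$.

The functions $u_Y(t)e^{-c_jt}$ are bounded and Lipschitz, uniformly in
$Y\in[-r,r]^{d-1}$. Their Riemann sums of mesh $\varepsilon$ thus
differ from their integrals $Y_j$ by $O(\varepsilon)$. Dividing by
$\varepsilon$ gives
\begin{equation}\label{eq:riemann}
\Big|y_j-\sum_{k=1}^Nu_k\beta_j^{-k}\Big|\le C_0,
\qquad j=2,\dots,d,
\end{equation}
where $C_0$ does not depend on $\varepsilon$, $x$ or $y$.

Apply Lemma~\ref{lm:track} to $x$ and $(u_k)$. Let $n$ be the first of
the times $n_i$ that is at least $N$, and let $w=(a_1,\dots,a_n)$. Then
$1\le n\le N+\ell$ and $R^\beta_w(x)\in\inte X$. The weights
$\beta_j^{-k}$ decrease and lie in $(0,1)$, so summation by parts
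yields
\[
\Big|\sum_{k=1}^n(a_k-u_k)\beta_j^{-k}\Big|\le4\ell.
\]
Together with \eqref{eq:riemann}, this gives
\[
|R^{\beta_j}_w(y_j)|\le\beta_j^{\,n}(C_0+4\ell)
\le e^{c_j(1+\ell)}(C_0+4\ell).
\]
The right-hand side does not depend on $\varepsilon$, so it is smaller
than $r/\varepsilon$ when $\varepsilon$ is small. The remainder of
$(x,y)$ after $w$ then lies in $\inte Q$, and Lemma~\ref{lm:cover}
applies.
\end{proof}

\subsection{Steerability of Garsia numbers}

\begin{definition}[Garsia number]
A \emph{Garsia number} is an algebraic integer $\beta\in(1,2)$ of norm
$\pm2$ all of whose conjugates have modulus greater than $1$.
\end{definition}

\begin{theorem}\label{th:garsia}
Let $\beta$ be a Garsia number. There is a non-empty open set
$G\subset\R$ such that $\beta$ is steerable on every compact interval
$X\subset G$ of positive length.
\end{theorem}

The proof requires a tile and two lemmas about it. We use the following
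result \citep{Ban91, LW97}.

\begin{quote}
Let $M$ be an $m\times m$ integer matrix whose characteristic
polynomial is irreducible and whose eigenvalues have modulus greater
than $1$. Let $\mathcal D\ni0$ be a complete set of residues of $\Z^m$
modulo $M\Z^m$ that is contained in no proper $M$-invariant sublattice.
Then the compact set
$\{\sum_{k\ge1}M^{-k}v_k:\ v_k\in\mathcal D\}$ has non-empty interior,
and its translates by $\Z^m$ cover $\R^m$ and overlap only in sets of
measure zero.
\end{quote}

Let $m\ge2$ be the degree of $\beta$ and let $M$ be the companion
matrix of its minimal polynomial, so that
$v,Mv,\dots,M^{m-1}v$ is the standard basis of $\Z^m$ for a suitable
$v$. Then $|\det M|=2$. Moreover $v\notin M\Z^m$, since otherwise the
whole basis would lie in $M\Z^m$. Thus the quoted result applies to
$\mathcal D=\{0,v\}$. Call the resulting tile $T$. Its volume is $1$.

For a sign $a$ and a word $w$ of length $n$ define
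\[
\varphi_a(z)=M^{-1}\Big(z+\frac{1+a}{2}\,v\Big),\qquad
\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n},\qquad
T_w=\varphi_w(T).
\]
The $2^n$ sets $T_w$ with $|w|=n$ have union $T$ and volume $2^{-n}$
each, so they overlap in sets of measure zero. Their diameters tend to
$0$ as $n\to\infty$. It follows that $T$, and hence every $T_w$, is the
closure of its interior. Consequently, for $|w|=|w'|$ and $z\in\Z^m$,
\begin{equation}\label{eq:disjoint}
(\inte T_w+z)\cap T_{w'}\ne\varnothing
\quad\text{implies}\quad z=0\ \text{ and }\ w=w'.
\end{equation}

Let $\pi:\R^m\to\R$ be the linear form with $\pi(M^jv)=\beta^j$ for
$0\le j<m$. It satisfies $\pi\circ M=\beta\pi$. Put
\[
W=\ker\pi\qquad\text{and}\qquad p(z)=2\pi(z)-\frac{1}{\beta-1}.
\]
A direct computation gives $p(\varphi_a^{-1}(z))=\beta p(z)-a$, and
therefore
\begin{equation}\label{eq:factor}
p\circ\varphi_w^{-1}=R^\beta_w\circ p.
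\end{equation}
The open set in Theorem~\ref{th:garsia} will be $G=p(\inte T)$.

For $\rho>0$ let $T^\rho$ be the set of points $z$ such that the closed
ball of radius $\rho$ about $z$ lies in $\inte T$. We write $\|M\|$ for
the Euclidean operator norm, which exceeds $1$.

\begin{lemma}\label{lm:boundary}
There are $C,\kappa>0$ such that $\vol(T^\rho)\ge1-C\rho^\kappa$ for
all $\rho\in(0,1]$.
\end{lemma}

\begin{proof}
Choose a word $u$ with $T_u\subset\inte T$, and $\rho_0>0$ with
$T_u\subseteq T^{\rho_0}$. Suppose that a word $w$ of length $n$
contains $u$, say $w=w'uw''$. Then $T_w\subseteq\varphi_{w'}(T_u)$. The
map $\varphi_{w'}^{-1}$ expands distances by a factor of at most
$\|M\|^n$, and $\varphi_{w'}(\inte T)\subseteq\inte T$. Hence
$T_w\subseteq T^\rho$ whenever $\rho\le\rho_0\|M\|^{-n}$.

For such $\rho$, the volume of $T\setminus T^\rho$ is at most the
proportion of words of length $n$ that avoid $u$. This proportion is at
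most $(1-2^{-|u|})^{\lfloor n/|u|\rfloor}$. Taking the largest
admissible $n$ proves the claim for $\rho\le\rho_0$. Enlarging $C$
covers the remaining $\rho$.
\end{proof}

Now fix $x\in G$. The hyperplane $\{p=x\}$ is parallel to $W$ and meets
$\inte T$. Let $Z$ be a random point of this hyperplane whose density
on the hyperplane is smooth and has compact support in $\inte T$.

Define random signs $a_1,a_2,\dots$ and points $Z_n\in T$ as follows.
Start with $Z_0=Z$. Let $a_{n+1}=1$ if $Z_n\in\varphi_1(T)$, let
$a_{n+1}=-1$ otherwise, and put
$Z_{n+1}=\varphi_{a_{n+1}}^{-1}(Z_n)$. By construction and by
\eqref{eq:factor},
\begin{equation}\label{eq:orbit}
Z_n\in T_{(a_{n+1},\dots,a_{n+L})},\qquad
Z_n-M^nZ\in\Z^m,\qquad
p(Z_n)=R^\beta_{(a_1,\dots,a_n)}(x).
\end{equation}
Although every realization of $(a_k)$ is an expansion of the same
number $x$, its late blocks look like independent fair signs.

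\begin{lemma}\label{lm:equi}
There are $C>0$, $K>1$ and $\theta\in(0,1)$ such that, for all $n\ge0$
and $L\ge1$,
\[
\sum_{|w|=L}\big|\Prob\big((a_{n+1},\dots,a_{n+L})=w\big)-2^{-L}\big|
\le CK^L\theta^n .
\]
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ denote positive constants that may depend on
$\beta$ and on the law of $Z$, but on nothing else. We write
$\mathbf e(t)$ for the standard character of $\R/\Z$.

We first estimate the Fourier coefficients of $M^nZ$. For
$k\in\Z^m\setminus\{0\}$ let $|k|_W$ be the norm of the linear form
$z\mapsto k\cdot z$ restricted to $W$. Choose an eigenvector $v_1$ of
$M$ for $\beta$ with entries in $\Z[\beta]$, and let $v_2,\dots,v_m$ be
its Galois conjugates. These vectors have distinct eigenvalues, so they
form a basis of $\mathbb C^m$, and $v_2,\dots,v_m$ lie in the
complexification of $W$. The numbers $k\cdot v_j$ are the images of one
algebraic integer under the $m$ embeddings of $\mathbb Q(\beta)$, and
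they are not all zero. Their product is therefore a non-zero integer,
so
\[
1\le\prod_{j=1}^m|k\cdot v_j|\le C\,|k|\,|k|_W^{m-1}.
\]
In particular $|k|_W\ge c/|k|$.

Let $\sigma>1$ be the least modulus of an eigenvalue of $M$. Since $M$
is diagonalizable and $MW=W$, the form $z\mapsto k\cdot M^nz$ has norm
at least $c\sigma^n|k|_W$ on $W$. One integration by parts against the
density of $Z$ gives
\begin{equation}\label{eq:fourier}
\big|\E\,\mathbf e(k\cdot M^nZ)\big|\le C\,|k|\,\sigma^{-n}.
\end{equation}

Next we approximate $T_w$ from inside. Fix a smooth probability density
$\psi$ supported in the unit ball of $\R^m$. For $\rho\in(0,1]$ let $f$
be the convolution of the indicator of $T^\rho$ with
$\rho^{-m}\psi(\cdot/\rho)$. Then $0\le f\le1$, $f$ vanishes outside
$\inte T$, and
\[
\int f\ge1-C\rho^\kappa,\qquad
|\widehat f(\xi)|\le|\widehat\psi(\rho\xi)|\le C(\rho|\xi|)^{-(m+2)}.
\]
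For a word $w$ of length $L$ put
\[
F(y)=\sum_{z\in\Z^m}f\big(\varphi_w^{-1}(y+z)\big).
\]
This function is smooth and periodic. By \eqref{eq:disjoint} it is
bounded by the indicator of $\inte T_w+\Z^m$. Its mean is
$2^{-L}\int f$. For $k\ne0$ its $k$-th Fourier coefficient has modulus
\begin{equation}\label{eq:coefficient}
2^{-L}\big|\widehat f\big((M^{\top})^{-L}k\big)\big|
\le C\Big(\frac{\|M\|^L}{\rho|k|}\Big)^{m+2}.
\end{equation}

If $M^nZ\in\inte T_w+\Z^m$, then \eqref{eq:disjoint} and
\eqref{eq:orbit} force $(a_{n+1},\dots,a_{n+L})=w$. Expand $F$ in its
Fourier series and use \eqref{eq:fourier}, \eqref{eq:coefficient} and
the convergence of $\sum_{k\ne0}|k|^{-(m+1)}$. This gives
\begin{align*}
\Prob\big((a_{n+1},\dots,a_{n+L})=w\big)
&\ge\E F(M^nZ)\\
&\ge2^{-L}-C\rho^\kappa-C\|M\|^{(m+2)L}\rho^{-(m+2)}\sigma^{-n}.
\end{align*}
With $\rho=\sigma^{-n/(2m+4)}$, the two error terms add up to at most
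$C\|M\|^{(m+2)L}\theta^n$ for a fixed $\theta\in(0,1)$.

Finally, the sum in the statement equals twice the total amount by
which the probabilities fall short of $2^{-L}$. The lemma follows with
$K=2\|M\|^{m+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:garsia}]
Let $X\subset G$ be a compact interval of positive length and let
$x\in X$. Suppose, to the contrary, that
\begin{equation}\label{eq:contrary}
R^\beta_w(x)\in\inte X\quad\text{implies}\quad s(w)\le0 .
\end{equation}
Take the random expansion of $x$ constructed above and put
$S_n=a_1+\dots+a_n$. We show that $\E|S_n|$ is bounded, and then that
this is impossible.

By Lemma~\ref{lm:equi} with $L=1$ we have
$|\E a_{n+1}|\le CK\theta^n$. Hence
\begin{equation}\label{eq:mean}
\sup_n|\E S_n|<\infty .
\end{equation}

Since $X\subseteq p(T)$ and the sets $T_w$ become arbitrarily small,
there is a non-empty word $u$ with $p(T_u)\subset\inte X$. Let
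$\tau_n\in\{0,1,\dots,\infty\}$ be the least $j\ge0$ such that
$(a_{n+j+1},\dots,a_{n+j+|u|})=u$. If $\tau_n=j$, then
$p(Z_{n+j})\in\inte X$. By \eqref{eq:orbit} and \eqref{eq:contrary}
this gives $S_{n+j}\le0$, and thus $S_n\le j$. Therefore the positive
part of $S_n$ satisfies
\begin{equation}\label{eq:positive}
S_n^+\le\min(\tau_n,n).
\end{equation}

The event $\tau_n>j$ says that the $j+|u|$ digits after time $n$ avoid
$u$. For independent fair signs its probability is at most $q^j$, where
$q=(1-2^{-|u|})^{1/|u|}<1$. Lemma~\ref{lm:equi} then gives
\[
\Prob(\tau_n>j)\le q^j+CK^{j+|u|}\theta^n .
\]
Choose $\eta\in(0,1)$ with $K^\eta\theta<1$, and let
$J=\lfloor\eta n\rfloor$. We use the last bound for $j\le J$, and the
inequality $\Prob(\tau_n>j)\le\Prob(\tau_n>J)$ for $j>J$. By
\eqref{eq:positive},
\[
\E S_n^+\le\sum_{j=0}^{n-1}\Prob(\tau_n>j)
\le\frac1{1-q}+nq^{J}+nCK^{|u|}(K^\eta\theta)^n .
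\]
The right-hand side is bounded in $n$. Since $|S_n|=2S_n^+-S_n$, it
follows from \eqref{eq:mean} that $B=\sup_n\E|S_n|$ is finite.

Consequently $\E|a_{n+1}+\dots+a_{n+L}|\le2B$ for all $n$ and $L$. Fix
$L$ and let $n\to\infty$. By Lemma~\ref{lm:equi}, a sum of $L$
independent fair signs has expected absolute value at most $2B$. This
is false for large $L$, because that expectation has order $\sqrt L$.

So \eqref{eq:contrary} fails, and a word $w^+$ exists. The same
argument applied to $-S_n$ produces $w^-$.
\end{proof}

\section{Interior points without the origin}\label{sec:origin}

\begin{theorem}\label{th:main}
\begin{enumerate}[{\rm (i)}]
\item There is $\delta>0$ such that, for every
$\beta_2\in(1,1+\delta)$, the set $A(\beta_*,\beta_2)$ has non-empty
interior and does not contain $(0,0)$.
\item For every $d\ge2$ there is a non-empty open set
$U\subset(1,2)^d$ such that, for every $b\in U$, the set $A(b)$ has
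non-empty interior and does not contain the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
The polynomial $x^3-2x-2$ is irreducible by Eisenstein's criterion. Its
two non-real roots have squared modulus $2/\beta_*>1$. Thus $\beta_*$
is a Garsia number, and by Theorem~\ref{th:garsia} it is steerable on
some interval.

Let
$b_\varepsilon=(\beta_*,e^{\varepsilon},e^{2\varepsilon},\dots,
e^{(d-1)\varepsilon})$, with $\varepsilon>0$ so small that
$e^{(d-1)\varepsilon}<\beta_*$ and Theorem~\ref{th:interior} applies.
Then $A(b)$ has non-empty interior for all $b$ near $b_\varepsilon$.

By Section~\ref{sec:example}, the only points of $A(b_\varepsilon)$
with first coordinate $0$ come from the sequences $\pm a^*$. By
\eqref{eq:value} their second coordinate is not $0$. Hence the origin
has positive distance from the compact set $A(b_\varepsilon)$. By
continuity it also lies outside $A(b)$ for all $b$ near
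$b_\varepsilon$. This proves (ii). As $\varepsilon$ can be any
sufficiently small positive number, the case $d=2$ proves (i).
\end{proof}

\begin{remark}
In part (i) the set $A(\beta_*,\beta_2)$ meets the vertical axis in
exactly two points. Its interior is symmetric and avoids that axis, so
it is disconnected.
\end{remark}

\section{Final remarks}

\subsubsection*{Not every base is steerable}
When $\beta$ is the golden ratio, a dense set of numbers has only
countably many expansions \citep{SV98}. The vertical lines over these
numbers meet $A(\beta,\beta_2)$ in countable sets, so the interior is
empty for every $\beta_2$. By Theorem~\ref{th:interior} the golden
ratio is steerable on no interval. Some hypothesis on $\beta$ is
therefore needed in Theorem~\ref{th:garsia}.

\subsubsection*{Size of the parameter region}
The steering length was obtained by compactness, and we have not
computed a value of $\delta$ in Theorem~\ref{th:main}. Any explicit
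finite list of steering words would give one, through the proof of
Theorem~\ref{th:interior}.

\subsubsection*{Other bases}
Steerability on a given interval is an open condition on the base, so
it holds near every Garsia number. We do not know whether every base in
$(1,2)$ that is not a Pisot number is steerable on some interval.

\end{document}
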